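\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Me}{\mathcal{M}_{\mathsf{even}}}
\newcommand{\Mo}{\mathcal{M}_{\mathsf{odd}}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Proof of the Polynomial Round Lower Bound for Parallel\\ Submodular Function Minimization and Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chakrabarty, Chen, and Khanna proved that minimizing a submodular function on $N$ elements with $N^c$ queries per round takes $\Omega((N/(c\log N))^{1/3})$ rounds. Their bound holds for randomized algorithms, for integer functions bounded by $N$, and for computing just the minimum value. They proved the same bound for intersecting two nested matroids given by rank oracles.

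We give short proofs of both theorems from a new hard instance. Take random disjoint blocks whose sizes decrease linearly to zero. The hard function is the Hamming distance to the nearest set that either fills these blocks in order or is the whole universe. Its submodularity takes three lines to check, its minimum is evident, and one application of Hoeffding's inequality shows that a round of queries uncovers at most one block.
\end{abstract}

\section{Introduction}

Let $U$ be a universe of $N\ge 2$ elements. A function $f:2^U\to\mathbb{Z}$ is \emph{submodular} if $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y\subseteq U$. In submodular function minimization (SFM), one must minimize such a function by querying its values. Polynomially many queries suffice~\cite{GLS81}. A parallel algorithm submits its queries in \emph{rounds}, choosing each batch from the answers to the earlier batches, and the question is how few rounds it can use.

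Chakrabarty, Chen, and Khanna~\cite{CCK21} showed that polynomially many rounds are necessary. We give a simpler proof of their theorem, in the following explicit form. For a positive integer $Q$, put
\begin{equation}\label{eq:r}
L:=\lceil \ln (NQ)\rceil \qquad\text{and}\qquad r:=\left\lfloor \tfrac17\,(N/L)^{1/3}\right\rfloor ,
\end{equation}
and assume throughout that $r\ge 2$.

\begin{theorem}\label{thm:sfm}
Suppose a randomized algorithm makes at most $Q$ evaluation queries per round and, for every submodular $f:2^U\to\{-1,0,\ldots,N\}$, outputs $\min_S f(S)$ with probability at least $2/3$. Then it uses at least $r$ rounds.
\end{theorem}

For $Q=\lfloor N^c\rfloor$ with $1\le c\le N^{1-\delta}$ and constant $\delta>0$, we have $r\ge 2$ for large $N$, and $r=\Omega\big(N^{1/3}/(c\log N)^{1/3}\big)$. This is Theorem~1 of~\cite{CCK21}, including its restrictions on the range and the output. Finding a minimizer takes at least $r-1$ rounds, since one more query gives its value.

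Matroid intersection asks for a largest set that is independent in two given matroids. A rank query returns the size of a largest independent subset of the queried set in one of the matroids. The same random blocks also give Theorem~2 of~\cite{CCK21}.

\begin{theorem}\label{thm:mat}
Suppose a randomized algorithm makes at most $Q$ rank queries per round and, for every two nested matroids on $U$, outputs the maximum size of a common independent set with probability at least $2/3$. Then it uses at least $r$ rounds.
\end{theorem}

The bounds are those of~\cite{CCK21}; our contribution is the construction and its analysis. The only outside result we use is Hoeffding's inequality.

\subsection{Related Work}

Balkanski and Singer~\cite{BS20} proved the first round lower bound for SFM, $\Omega(\log N/\log\log N)$, by hiding a random partition of the universe. The closest work to ours is~\cite{CCK21}. From it we keep the plan of confusing two partition-based instances with different optima, and the idea of placing alternate levels of one chain in two nested matroids.

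Chakrabarty, Graur, Jiang, and Sidford~\cite{CGJS22} later proved an $\Omega(N/\log N)$ bound for polynomially many queries by a short recursive construction. As they point out, their functions take exponentially large values when scaled to be integral. Their result therefore gives neither the range in Theorem~\ref{thm:sfm} nor Theorem~\ref{thm:mat}. On the algorithmic side, $\tilde O(N^{1/3}M^{2/3})$ rounds suffice for SFM when $|f|\le M$~\cite{CGJS23}, and $\tilde O(N^{2/3})$ rounds of rank queries suffice for matroid intersection~\cite{BT24}.

Several of our tools are old. Hiding the later pieces of a piecewise linear function behind the earlier ones, and comparing the true oracle with a truncated one, is the method of Nemirovski~\cite{Nem94} for parallel convex optimization. Karp, Upfal, and Wigderson~\cite{KUW88} used random parts with linearly varying capacities in their lower bound for finding a matroid base with an independence oracle. Seshadhri and Vondr\'ak~\cite[Section~3.1]{SV10} showed that the Hamming distance to a lattice of sets is submodular, and our function $f_0$ is such a distance. Lemma~\ref{lem:submod} uses a standard uncrossing argument for minima of submodular functions; see Topkis~\cite{Top78} and Lov\'asz~\cite{Lov83}.

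\section{Technical Overview}

\paragraph{The Earlier Approach.}
The function in~\cite{CCK21} uses parts of equal size. It subtracts from $|S|$ the positive parts of the largest odd-indexed and even-indexed suffix sums, each shifted by thresholds and an offset. Submodularity is shown by tracking the two maximizing indices, or through matroid ranks. Nonnegativity needs a structural lemma on minimizers and a calculation. The second instance is obtained by truncating a coordinate, and needs its own proofs of submodularity and indistinguishability.

\paragraph{Shrinking Blocks.}
We let the \emph{sizes} of the parts do the hiding. Take random disjoint blocks $P_1,\ldots,P_r$ with $|P_t|=(r-t)g$, which together cover only a small fraction of $U$. Let $m_t(S)$ be the Hamming distance from $S$ to the sets that contain $P_1,\ldots,P_{t-1}$, meet $P_t$ arbitrarily, and contain nothing else. Let $m_\infty(S)$ be the distance to $U$. The first instance is the minimum of these distances, so its optimum is $0$. The second instance subtracts $1$ from $m_r$, so its optimum is $-1$.

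Suppose a query $S$ contains a fraction $q$ of the elements outside the blocks found so far. For blocks not yet found,
\[
m_t(S)-m_{t-1}(S)\approx(1-q)|P_{t-1}|-q|P_t| .
\]
Since the blocks shrink, this is $\Omega(g)$ unless $q$ exceeds $\frac12$ by $\Omega(1/r)$. In that case $S$ is so large that $m_\infty(S)<m_t(S)$, provided $N\gg r^2g$. Either way, $m_t$ does not attain the minimum. The sampling error is about $\sqrt{rgL}$, which is small compared with $g$ when $g\gg rL$. The two requirements can be met when $N\gg r^3L$.

\section{The Hard Functions}

With $L$ and $r$ as in~\eqref{eq:r}, put $g:=16rL$. Choose disjoint sets $P_1,\ldots,P_r\subseteq U$ uniformly at random subject to
\[
|P_t|=(r-t)g .
\]
In particular, $P_r=\emptyset$. For $0\le t\le r$, write $A_t:=P_1\cup\cdots\cup P_t$ and $R_t:=U\setminus A_t$. The blocks have total size at most $r^2g$, while $N\ge 343r^3L\ge 17r^2g$. So the blocks fit in $U$, and
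\begin{equation}\label{eq:room}
|R_t|\ge 16r^2g\qquad\text{for all } t .
\end{equation}
Define
\[
m_t(S):=|A_{t-1}\setminus S|+|S\cap R_t|\quad(1\le t\le r),\qquad\qquad m_\infty(S):=|U\setminus S| .
\]
The two hard functions, for $b\in\{0,1\}$, are
\begin{equation}\label{eq:f}
\boxed{\,f_b:=\min\{m_1,\ \ldots,\ m_{r-1},\ m_r-b,\ m_\infty\}.\,}
\end{equation}

\subsection{Submodularity and Minimum Values}

\begin{lemma}\label{lem:submod}
The function $f_b$ is submodular, takes values in $\{-b,\ldots,N\}$, and has minimum $-b$.
\end{lemma}
\begin{proof}
Each term in~\eqref{eq:f} has the form $F_t(S)=\text{constant}+\sum_{e\in S}w_t(e)$. For $t\le r$, the weight $w_t$ is $-1$ on $A_{t-1}$, $0$ on $P_t$, and $+1$ on $R_t$. The weight $w_\infty$ is $-1$ everywhere. Thus $w_t(e)$ is nonincreasing in $t$ for every $e$. Given $X$ and $Y$, let $f_b(X)=F_s(X)$ and $f_b(Y)=F_t(Y)$, where by symmetry $s\le t$. Then
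\begin{align*}
f_b(X\cap Y)+f_b(X\cup Y)&\le F_s(X\cap Y)+F_t(X\cup Y)\\
&=F_s(X)+F_t(Y)+\sum_{e\in X\setminus Y}\big(w_t(e)-w_s(e)\big)\ \le\ f_b(X)+f_b(Y).
\end{align*}
The other claims hold because every $m_t$ is nonnegative, $m_r(A_r)=0$, and $f_b\le m_\infty\le N$.
\end{proof}

\subsection{Indistinguishability}

\begin{definition}
For $2\le t\le r$, a set $S$ is \emph{$t$-masked} if
\[
\text{\rm(a)}\quad |S\cap(P_{t-1}\cup P_t)|<|P_{t-1}|\qquad\text{or}\qquad\text{\rm(b)}\quad |S\cap R_t|>\tfrac12|R_{t-2}| .
\]
\end{definition}

For $1\le i<r$, let $f^{(i)}:=\min\{m_1,\ldots,m_i,m_\infty\}$. This function is determined by $P_1,\ldots,P_i$.

\begin{lemma}\label{lem:indist}
If $1\le i<r$ and $S$ is $t$-masked for all $i<t\le r$, then $f_0(S)=f_1(S)=f^{(i)}(S)$.
\end{lemma}
\begin{proof}
By the definitions,
\begin{align}
m_t(S)-m_{t-1}(S)&=|P_{t-1}|-|S\cap(P_{t-1}\cup P_t)|,\label{eq:step}\\
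m_t(S)-m_\infty(S)&=|S\cap R_t|-|R_{t-1}\setminus S|.\label{eq:top}
\end{align}
Under (a), the first difference is positive. Under (b), the second is positive, since $S\cap R_t$ and $R_{t-1}\setminus S$ are disjoint subsets of $R_{t-2}$. Induction on $t$ now gives $m_t(S)>f^{(i)}(S)$ for all $i<t\le r$. These numbers are integers, so also $m_r(S)-1\ge f^{(i)}(S)$.
\end{proof}

It remains to show that queries are masked. We use Hoeffding's inequality for sampling without replacement~\cite[Theorems~1 and~4]{Hoe63}: if $W$ is a uniformly random subset of $V$ of a given size $w\ge1$, then for every fixed set $S$ and every $x>0$,
\[
\Pr\Big[\,|S\cap W|\ge w\,\tfrac{|S\cap V|}{|V|}+x\,\Big]\le e^{-2x^2/w}.
\]

\begin{lemma}\label{lem:mask}
Let $2\le t\le r$, and let $S$ be determined by $P_1,\ldots,P_{t-2}$. Then $S$ is $t$-masked with probability at least $1-1/(NQ)$.
\end{lemma}
\begin{proof}
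Condition on $P_1,\ldots,P_{t-2}$, which fixes $S$ and $V:=R_{t-2}$. Then $W:=P_{t-1}\cup P_t$ is a uniformly random subset of $V$ of size $w=2|P_{t-1}|-g\le 2rg$.

If $|S\cap V|>\frac12|V|+2rg$, then (b) holds for every choice of $W$, because $R_t=V\setminus W$. Otherwise, by~\eqref{eq:room},
\[
w\,\frac{|S\cap V|}{|V|}\ \le\ \frac w2+\frac{(2rg)^2}{16r^2g}\ =\ |P_{t-1}|-\frac g4 .
\]
Hence (a) fails with probability at most $e^{-2(g/4)^2/(2rg)}=e^{-L}\le 1/(NQ)$.
\end{proof}

\section{The SFM Lower Bound: Proof of Theorem~\ref{thm:sfm}}\label{sec:sfm}

Suppose the algorithm uses at most $r-1$ rounds. Give it $f_b$, with random blocks and an independent uniform bit $b$. By averaging, we can fix its coins so that it still succeeds with probability at least $2/3$. We may assume that it makes exactly $Q$ queries in each of $r-1$ rounds whatever answers it receives, by padding with queries to $\emptyset$.

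Consider the \emph{reference run}, in which the queries of round $i$ are answered using $f^{(i)}$. In this run, the queries of round $i$ are determined by $P_1,\ldots,P_{i-1}$. So Lemma~\ref{lem:mask} applies to each of them for every $t>i$. By a union bound, except with probability
\[
r^2Q\cdot\frac1{NQ}\le\frac1{343},
\]
every query of every round $i$ is $t$-masked for all $i<t\le r$.

When this happens, Lemma~\ref{lem:indist} says that every answer in the reference run agrees with both $f_0$ and $f_1$. By induction on the rounds, the runs on $f_0$ and $f_1$ both coincide with the reference run, so they give the same output. By Lemma~\ref{lem:submod}, this output is wrong for at least one value of $b$. The success probability is therefore at most $\frac12+\frac1{343}<\frac23$, a contradiction. \qed

\subsection{Approximate Minimization}

The extension to additive approximation in~\cite{CCK21} also follows, by increasing $b$. It is not needed for either theorem. Take $L:=4\lceil\ln(NQ)\rceil$, define $r\ge2$ and $g$ from $L$ as before, and revisit the two cases in Lemma~\ref{lem:mask}. In the first case, \eqref{eq:top} gives
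\[
m_t(S)-m_\infty(S)\ \ge\ 2|S\cap V|-|V|-w\ >\ 2rg .
\]
In the second, \eqref{eq:step} and Hoeffding's inequality give $m_t(S)-m_{t-1}(S)>g/8$, except with probability $e^{-L/4}\le1/(NQ)$. The induction in Lemma~\ref{lem:indist} then yields $m_t(S)\ge f^{(i)}(S)+(t-i)g/8$ for $i\le t\le r$.

Consequently, the reference run shows that $\lfloor r/2\rfloor$ rounds cannot distinguish $f_0$ from $f_b$ with $b=rg/16=r^2L$. Lemma~\ref{lem:submod} holds for this $b$ with the same proof, and $b/N>1/(2744r)$ because $N<343(2r)^3L$. Divide both functions by $N$, so that their values lie in $[-1,1]$. Estimating the minimum to within $\eps=1/(6000r)$ then takes $\Omega(1/\eps)$ rounds.

\section{Nested Matroids: Proof of Theorem~\ref{thm:mat}}

\paragraph{Nested Matroids and Their Ranks.}
A \emph{nested matroid} is given by a chain $X_1\subseteq\cdots\subseteq X_k\subseteq U$ and integer capacities $\kappa_j\ge0$. A set $I$ is independent if $|I\cap X_j|\le\kappa_j$ for all $j$. We recall the standard formula for its rank.

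\begin{lemma}\label{lem:rank}
Every maximal independent subset of $S$ has size $\min\big\{|S|,\ \min_j(\kappa_j+|S\setminus X_j|)\big\}$.
\end{lemma}
\begin{proof}
Each term bounds the size of any independent $I\subseteq S$. If $I$ is maximal and $I\ne S$, then each element of $S\setminus I$ lies in some $X_j$ with $|I\cap X_j|=\kappa_j$. The largest such $X_j$ contains all of $S\setminus I$, so $|I|=\kappa_j+|S\setminus X_j|$.
\end{proof}

\paragraph{The Hard Instances.}
Keep the parameters~\eqref{eq:r} and the same random blocks. Let $B$ consist of the odd-indexed blocks together with any $\lfloor|R_r|/2\rfloor$ elements of $R_r$. Define two nested matroids by the following constraints, where $0\le t\le r$:
\begin{align*}
\Me:&\qquad |I|\le|B|,\qquad |I\cap A_t|\le|B\cap A_t|\quad\text{for even }t;\\
\Mo:&\qquad |I|\le|B|,\qquad |I\cap R_t|\le|B\cap R_t|\quad\text{for odd }t.
\end{align*}
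All capacities depend only on $N$ and $Q$. In \emph{instance $b$}, for $b\in\{0,1\}$, we lower the capacity with index $t=r$ by $b$. It stays nonnegative, since $B$ meets both $A_r$ and $R_r$.

In instance $0$ the optimum is $|B|$, attained by $B$. Since $P_r=\emptyset$, the constraints with indices $r-1$ and $r$ are on the complementary sets $A_r$ and $R_r$, and their capacities sum to $|B|-b$. So in instance $1$ the optimum is at most $|B|-1$.

\paragraph{Indistinguishability of the Ranks.}
Put
\[
u_t(S):=\begin{cases}|B\cap A_t|+|S\cap R_t| & \text{for even } t,\\ |B\cap R_t|+|A_t\setminus S| & \text{for odd } t.\end{cases}
\]
Note that $u_0(S)=|S|$. By Lemma~\ref{lem:rank}, the ranks in instance $b$ are
\begin{equation}\label{eq:ranks}
\begin{aligned}
\rk_{\Me}(S)&=\min\{|B|,\ u_0(S),\ u_2(S),\ldots\},\\
\rk_{\Mo}(U\setminus S)&=\min\{|B|,\ |U\setminus S|,\ u_1(S),\ u_3(S),\ldots\},
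\end{aligned}
\end{equation}
with $u_r$ replaced by $u_r-b$. The \emph{$i$-truncated ranks} are obtained by deleting the terms with index $t>i$. For $i<r$, they are determined by $P_1,\ldots,P_i$ and do not depend on $b$.

\begin{lemma}\label{lem:indist-mat}
If $1\le i<r$ and $S$ is $t$-masked for all $i<t\le r$, then in both instances the ranks~\eqref{eq:ranks} equal the $i$-truncated ranks.
\end{lemma}
\begin{proof}
Let $i<t\le r$. For either parity of $t$,
\[
u_t(S)-u_{t-2}(S)=|P_{t-1}|-|S\cap(P_{t-1}\cup P_t)|,
\]
which is positive under (a). Next,
\begin{align*}
u_t(S)-|B|&=|S\cap R_t|-|R_t\cap B| &&\text{for even }t,\\
u_t(S)-|U\setminus S|&=|S\cap R_t|-|R_t\setminus B| &&\text{for odd }t.
\end{align*}
In both lines, the last set consists of the blocks $P_{t+1},P_{t+3},\ldots$ and at most $\lceil|R_r|/2\rceil$ elements of $R_r$. Each block is smaller than its predecessor, so this set has size at most $\frac12(|R_{t-1}|+1)\le\frac12|R_{t-2}|$. The difference is therefore positive under (b).

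By induction on $t$, each $u_t(S)$ with $t>i$ strictly exceeds the $i$-truncated rank of its matroid. By integrality, subtracting $1$ from $u_r(S)$ does not change the minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
Represent a query to $\Me$ by the queried set, and a query to $\Mo$ by the complement of the queried set. Follow Section~\ref{sec:sfm}, answering round $i$ of the reference run with the $i$-truncated ranks. The queries of round $i$ are again determined by $P_1,\ldots,P_{i-1}$. By Lemmas~\ref{lem:mask} and~\ref{lem:indist-mat} and the same union bound, an algorithm with at most $r-1$ rounds gives the same output on both instances, except with probability $1/343$. The two optima differ, so it succeeds with probability at most $\frac12+\frac1{343}<\frac23$.
\end{proof}

\section{Concluding Remarks}

The exponent $1/3$ comes from two constraints on the blocks. The decrement $g$ must exceed the sampling error in a block of size about $rg$, and $r$ such blocks must fit in the universe. A larger exponent, for functions bounded by $N$ or for matroid intersection, would need a construction that avoids one of these constraints.

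\begin{thebibliography}{CGJS23}

\bibitem[BS20]{BS20}
E.~Balkanski and Y.~Singer.
A lower bound for parallel submodular minimization.
In \emph{Proc.\ STOC}, 2020.

\bibitem[BT24]{BT24}
J.~Blikstad and T.-W.~Tu.
Efficient matroid intersection via a batch-update auction algorithm.
arXiv:2410.14901, 2024.

\bibitem[CCK21]{CCK21}
D.~Chakrabarty, Y.~Chen, and S.~Khanna.
A polynomial lower bound on the number of rounds for parallel submodular function minimization and matroid intersection.
arXiv:2111.07474, 2021. Preliminary version in \emph{Proc.\ FOCS}, 2021.

\bibitem[CGJS22]{CGJS22}
D.~Chakrabarty, A.~Graur, H.~Jiang, and A.~Sidford.
Improved lower bounds for submodular function minimization.
In \emph{Proc.\ FOCS}, 2022. arXiv:2207.04342.

\bibitem[CGJS23]{CGJS23}
D.~Chakrabarty, A.~Graur, H.~Jiang, and A.~Sidford.
Parallel submodular function minimization.
arXiv:2309.04643, 2023.

\bibitem[GLS81]{GLS81}
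M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
\emph{Combinatorica}, 1:169--197, 1981.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J.\ Amer.\ Statist.\ Assoc.}, 58:13--30, 1963.

\bibitem[KUW88]{KUW88}
R.~M.~Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{J.\ Comput.\ System Sci.}, 36:225--253, 1988.

\bibitem[Lov83]{Lov83}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem[Nem94]{Nem94}
A.~Nemirovski.
On parallel complexity of nonsmooth convex optimization.
\emph{J.\ Complexity}, 10(4):451--463, 1994.

\bibitem[SV10]{SV10}
C.~Seshadhri and J.~Vondr\'ak.
Is submodularity testable?
arXiv:1008.0831, 2010.

\bibitem[Top78]{Top78}
D.~M.~Topkis.
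Minimizing a submodular function on a lattice.
\emph{Operations Research}, 26:305--321, 1978.

\end{thebibliography}
\end{document}
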